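\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\var}{Var}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbF}{\mathbb F}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}

\title{Block factorization of the relative entropy via a single sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo and Parisi proved that a spin system on $\bbZ^d$ with strong spatial
mixing satisfies a Shearer-type inequality for the relative entropy, uniformly
in the volume, the boundary condition and the weights given to the blocks. We
give a short proof of their theorem in its full generality, which includes
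arbitrary spin spaces, hard constraints, and mixing assumed only on unions of
large cubes. The spins are revealed once, in any order, and each term of the
entropy chain rule is compared with a conditional entropy in a box of fixed
size. There is no recursion over scales and no reduction to even and odd sites.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Decay of correlations in a lattice spin system is closely tied to entropy
inequalities for its Gibbs measures. The classical example is the uniform
logarithmic Sobolev inequality under strong spatial mixing \cite{SZ,LY,MO}. For
finite spins it amounts to the approximate tensorization
\begin{equation}\label{AT}
\ent_V f\le C\sum_{x\in V}\mu_V[\ent_x f],
\end{equation}
see \cite{CMT}. Here $\mu_V$ is the Gibbs measure in a finite region
$V\subset\bbZ^d$, $\ent_A f$ is the entropy of $f\ge0$ given the spins outside
$A$, and $C$ depends neither on $V$ nor on the boundary condition. Simpler proofs
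were later found in \cite{Cesi,DPP}, by iterating a factorization into two
overlapping blocks over a sequence of scales, and for finite spins in
\cite{Marton19}, by means of a transportation distance.

Caputo and Parisi \cite{CP} extended \eqref{AT} from sites to arbitrary blocks.
Under strong spatial mixing they obtained the \emph{block factorization}
\begin{equation}\label{BF}
\gamma(\alpha)\ent_V f\le C\sum_{A\subset V}\alpha_A\,\mu_V[\ent_A f],
\qquad \gamma(\alpha)=\min_{x\in V}\sum_{A\ni x}\alpha_A,
\end{equation}
with one constant $C$ for all weights $\alpha_A\ge0$. For product measures this is
Shearer's inequality, with $C=1$. In general it yields a modified logarithmic
Sobolev inequality for every weighted heat bath block dynamics. The proof in
\cite{CP} uses Shearer's inequality to reduce the problem to the blocks of even
and odd sites. It then combines two multiscale recursions, which rest on Cesi's
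two-block estimate, an averaging over decompositions, and a tensorization lemma.

Other routes to \eqref{BF} have since been developed. For finitely many spin
values and marginals bounded below, it follows from spectral independence
\cite{BCCPSV}, through a local-to-global argument for uniformly random blocks
\cite{CLV} and a further passage to general blocks. It has also been derived from
stochastic localization \cite{CCP} and from curvature bounds \cite{CS}. These
works have different hypotheses, and to our knowledge none of them recovers the
whole theorem of \cite{CP}.

In this note we prove that theorem directly. Apart from a crude bound in boxes of
fixed size, the only analytic tools are Pinsker's inequality and $\log u\le u-1$.
The idea is as follows. Revealing the spins in any order gives the chain rule
$\ent_V f=\sum_i e_i$. We bound $e_i$ by a conditional entropy in a box of radius
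$R$ around the $i$-th site, plus an error. Expanding this error along the
\emph{same} order bounds it by $\sum_{j\ge i}c_{ij}(e_i+e_j)$, where spatial
mixing makes the row and column sums of $(c_{ij})$ small for large $R$. The errors
therefore add up to at most $\frac12\ent_V f$ and can be absorbed. Next, each box
is replaced by one of its sites. The resulting single-site terms retain the
triangular structure of the chain rule. For this reason, those located in an
arbitrary set $A$ add up to at most a constant times $\mu_V[\ent_A f]$, which
gives \eqref{BF}.

Several ingredients are borrowed. Revealing one spin at a time is the starting
point of the martingale method of Lu and Yau \cite{LY}, where it is part of an
induction on the volume. Controlling the defect in a factorization by Pinsker's
inequality comes from the two-block estimates, see \cite{DPP,Chen}. Adding up
one-step total variation distances along a filtration is Marton's argument for
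transportation inequalities \cite{Marton96}. Our last step is modelled on the chain
rule proof of Shearer's inequality, see \cite{MT}. It takes the place of the
tensorization lemma of \cite{CP}, and uses well separated families of boxes as in
\cite{BCSV}. What we believe to be new is the localization of all the terms of the
chain rule at a single scale, Proposition~\ref{prop:local}, in a form that is
strong enough for arbitrary blocks.

Section~\ref{sec:setup} fixes the setting and states the theorem.
Section~\ref{sec:tools} contains three elementary lemmas, and
Section~\ref{sec:proof} contains the proof.

\section{Setup and main result}\label{sec:setup}

\subsection{The spin system}
Let $d(\cdot,\cdot)$ be the graph distance on $\bbZ^d$, with
$d(\La,\emptyset)=\infty$. Let $\bbF$ be the family of finite subsets of $\bbZ^d$,
and let $\partial\La=\{x:d(x,\La)=1\}$. Spins take values in a probability space
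$(S,\mathscr S,\nu)$, and we write $\Omega_\La=S^\La$ and
$\nu_\La=\nu^{\otimes\La}$. Given a symmetric pair potential $U$ and a site
potential $W$, both measurable, the Gibbs measure in $\La\in\bbF$ with boundary
condition $\tau\in\Omega_{\La^c}$ is
\[
\mu_\La^\tau(d\sigma_\La)=\frac1{Z_\La^\tau}
\exp\Big(\sum_{xy:\,\{x,y\}\cap\La\ne\emptyset}U(\sigma_x,\sigma_y)
+\sum_{x\in\La}W(\sigma_x)\Big)\,\nu_\La(d\sigma_\La).
\]
The first sum runs over nearest neighbor edges, and $\sigma=\tau$ outside $\La$.
As in \cite{CP}, we assume throughout that one of the following holds.
\begin{enumerate}
\item[(a)] \emph{Bounded interactions:} $S$ is arbitrary, and $U,W$ are bounded.
\item[(b)] \emph{Hard constraints:} $S$ is finite, $\nu$ is uniform, and $U$ may
also take the value $-\infty$. For all $\La$ and $\tau$, one has $Z_\La^\tau>0$
(the system is \emph{permissive}), and the single-site heat bath chain is
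irreducible on the support of $\mu_\La^\tau$.
\end{enumerate}
We write $\mu_\La g$ for the function obtained from $g$ by integrating the spins in
$\La$, with the remaining spins as boundary condition. For $f\ge0$ we set
$\ent_\La f=\mu_\La[f\log(f/\mu_\La f)]$. A superscript $\tau$ specifies the
boundary condition, a subscript $x$ stands for $\{x\}$, and $\mu_\emptyset g=g$.

\subsection{Spatial mixing}
For $L\in\bbN$ and $y\in\bbZ^d$, call $Q(y)=Ly+\{0,\dots,L-1\}^d$ a \emph{cell},
and let $\bbF^{(L)}$ be the family of finite unions of cells. For
$\Delta\subset\La$, let $\psi^\tau_{\La,\Delta}$ be the density with respect to
$\nu_\Delta$ of the marginal of $\mu_\La^\tau$ on $\Omega_\Delta$.

\begin{definition}\label{def:SM}
Let $K,a>0$. Condition $SM_L(K,a)$ holds if
\begin{equation}\label{SM}
\big|\psi^{\tau'}_{\La,\Delta}-\psi^{\tau}_{\La,\Delta}\big|
\le Ke^{-a\,d(x,\Delta)}\,\psi^{\tau}_{\La,\Delta}
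\qquad\nu_\Delta\text{-a.e.}
\end{equation}
whenever $\La\in\bbF^{(L)}$, $\Delta\subset\La$, $x\in\partial\La$,
$d(x,\Delta)\ge L/2$, and $\tau,\tau'$ differ only at $x$. We write $SM(K,a)$ for
$SM_1(K,a)$.
\end{definition}

For $L=1$ one has $\bbF^{(1)}=\bbF$, and the restriction $d(x,\Delta)\ge L/2$ is
void. In \cite{CP} this restriction is made only in case (b). Thus each version of
the hypothesis in \cite{CP} implies the one above.

\subsection{Main result}

\begin{theorem}[Caputo and Parisi \cite{CP}]\label{th:main}
Assume $SM_L(K,a)$. There is a constant $C$ such that
\begin{equation}\label{main}
\gamma(\alpha)\ent_V^\tau f\le C\sum_{A\subset V}\alpha_A\,\mu_V^\tau[\ent_A f]
\end{equation}
for every $V\in\bbF^{(L)}$, every $\tau\in\Omega_{V^c}$, all nonnegative weights
$(\alpha_A)_{A\subset V}$, and every $f\ge0$ with
$f\log^+\!f\in L^1(\mu_V^\tau)$. In particular, under $SM(K,a)$ the inequality
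holds for every $V\in\bbF$.
\end{theorem}

Note that the blocks $A$ need not be unions of cells.

\section{Some elementary tools}\label{sec:tools}

From now on $V\in\bbF^{(L)}$ and $\tau$ are fixed, all functions are defined on
$\Omega_V$, and we abbreviate $\mu=\mu_V^\tau$ and $\ent=\ent_V^\tau$. No constant
will depend on $V$ or $\tau$.

\subsection{Preliminaries}
A measurable function is called \emph{regular} if it is bounded above and bounded
below by a positive constant. It is called \emph{$\La$-free} if it does not depend
on the spins in $\La$. We use the following standard facts for bounded functions.
First, $\mu_\La g$ is $\La$-free, and $\mu_{\La'}\mu_\La=\mu_{\La'}$ for
$\La\subset\La'\subset V$. Second,
\begin{equation}\label{cond}
\mu_\La[gh]=h\,\mu_\La g\quad\text{and}\quad\mu[gh]=\mu[h\,\mu_\La g]
\qquad\text{if $h$ is $\La$-free}.
\end{equation}
Third, the Markov property says that
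\begin{equation}\label{markov}
\text{if $g$ is $D$-free and $D\cap\partial\La=\emptyset$, then $\mu_\La g$ is
$D$-free.}
\end{equation}
In case (b), permissiveness ensures that $\mu_\La g$ is defined, and that these
facts hold, on all of $\Omega_V$.

Our first lemma is a form of the variational principle for the entropy.

\begin{lemma}\label{lem:var}
For $\La\subset V$ and regular $F,g$,
\[
\mu[F\log g]\le\mu[\ent_\La F]+\mu[F(\mu_\La g-1)].
\]
\end{lemma}

\begin{proof}
By $\log u\le u-1$,
\[
\mu[F\log g]-\mu[\ent_\La F]=\mu\Big[F\log\frac{g\,\mu_\La F}{F}\Big]
\le\mu[g\,\mu_\La F]-\mu F,
\]
and $\mu[g\,\mu_\La F]=\mu[F\mu_\La g]$ by \eqref{cond}.
\end{proof}

\subsection{Boxes of fixed size}
The next estimate is well known and does not use spatial mixing.

\begin{lemma}\label{lem:box}
For every $m\in\bbN$ there is a constant $\kappa(m)$ such that, for every nonempty
$B\subset V$ contained in a cube of side $m$ and every regular $F$,
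\[
\mu[\ent_BF]\le\kappa(m)\max_{x\in B}\mu[\ent_xF].
\]
\end{lemma}

\begin{proof}
It suffices to prove $\ent_BF\le\kappa'(m)\sum_{x\in B}\mu_B[\ent_xF]$ for each
boundary condition, and then integrate.

In case (a) we use the perturbation argument of Holley and Stroock \cite{HS}. The
density of $\mu_B$ with respect to $\nu_B$ lies in $[1/M,M]$, with $M$ depending
only on $m,d,U,W$. Let $\Phi(u,c)=u\log(u/c)-u+c\ge0$. The entropy of $F$ under a
probability measure $p$ equals $\min_{c>0}p[\Phi(F,c)]$, and the minimum is
attained at $c=pF$. The tensorization of entropy for a product measure
\cite[Proposition~5.6]{Ledoux} reads
$\nu_B[\Phi(F,\nu_BF)]\le\sum_{x\in B}\nu_B[\Phi(F,\nu_xF)]$. Hence
\begin{align*}
\ent_BF&\le M\,\nu_B[\Phi(F,\nu_BF)]\le M\sum_{x\in B}\nu_B[\Phi(F,\nu_xF)]\\
&\le M\sum_{x\in B}\nu_B[\Phi(F,\mu_xF)]\le M^2\sum_{x\in B}\mu_B[\ent_xF].
\end{align*}

In case (b) there are, up to translation, finitely many choices of $B$ and of the
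spins on $\partial B$, so we may fix one. Every probability measure $p$ on a finite
set satisfies $\var_p\sqrt F\le\ent_pF\le c_p\var_p\sqrt F$ with a finite constant
$c_p$, see \cite[Lemma~1]{LO} and \cite[Corollary~A.4]{DS}. By irreducibility, the
quadratic form $u\mapsto\sum_{x\in B}\mu_B[\var_xu]$ vanishes only if $u$ is
constant on the support of $\mu_B$. It is therefore at least $\lambda\var_Bu$ for
some $\lambda>0$. Taking $u=\sqrt F$ gives the claim.
\end{proof}

\subsection{Changing the boundary condition}
Spatial mixing will be used only through the following lemma. Set
\[
\theta(r,k)=(1+Ke^{-ar})^k-1.
\]

\begin{lemma}\label{lem:mix}
Assume $SM_L(K,a)$. Let $\Delta\subset\La\subset\La'\subset V$ with
$\La\in\bbF^{(L)}$. Suppose that $X=\La'\cap\partial\La$ satisfies $|X|\le k$ and
$d(X,\Delta)\ge\max\{L,r\}$. If $g$ is bounded and $(\La'\setminus\Delta)$-free,
then
\[
|\mu_\La g-\mu_{\La'}g|\le\theta(r,k)\,\mu_{\La'}|g|.
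\]
\end{lemma}

\begin{proof}
Fix the spins outside $\La'$, so that $g$ is a function of $\sigma_\Delta$ alone.
Let $\eta,\eta'$ be two boundary conditions for $\La$ that agree with the fixed
spins. On $\partial\La$ they differ only at sites of $X$. Changing these sites one
at a time, we see from \eqref{SM} that each of $\psi^\eta_{\La,\Delta}$ and
$\psi^{\eta'}_{\La,\Delta}$ is at most $1+\theta(r,k)$ times the other. Hence
$|\mu_\La^\eta g-\mu_\La^{\eta'}g|\le\theta(r,k)\,\mu_\La^{\eta'}|g|$. Now average
over $\eta'$ with respect to $\mu_{\La'}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Reduction to two estimates}
We may assume that $f$ is regular. Indeed, for general $f$ as in
Theorem~\ref{th:main}, the truncations $\min\{\max\{f,1/k\},k\}$ are regular, tend
to $f$, and are at most $f+1$. For each $A\subset V$, both terms of
$\mu[\ent_Af]=\mu[f\log f]-\mu[\mu_Af\log\mu_Af]$ pass to the limit by dominated
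convergence, since $(f+1)\log(f+1)$ is integrable and, by Jensen's inequality, so
is $\mu_A(f+1)\log\mu_A(f+1)$.

List the cells of $V$ in any order as $Q_i=Q(y_i)$, $i=1,\dots,n$, and put
$\rho_{ij}=\|y_i-y_j\|_\infty$. Then
\begin{equation}\label{geo}
d(Q_i,Q_j)\ge L(\rho_{ij}-1)+1\ge\max\{L,\rho_{ij}\}\qquad\text{if }\rho_{ij}\ge2.
\end{equation}
Let $\La_i=\bigcup_{j\ge i}Q_j$ be the region not yet revealed before step $i$, so
that $\La_1=V$ and $\La_{n+1}=\emptyset$. Given an integer $R\ge2$, split $\La_i$
into a box, a shell and a distant part:
\[
B_i=\bigcup_{j\ge i:\ \rho_{ij}<R}Q_j,\qquad
T_i=\bigcup_{j\ge i:\ \rho_{ij}=R}Q_j,\qquad
D_i=\bigcup_{j\ge i:\ \rho_{ij}>R}Q_j.
\]
All these sets belong to $\bbF^{(L)}$, and by \eqref{geo} no edge joins $B_i$ to
$D_i$. Finally, define
\[
F_i=\mu_{D_i}f.
\]

\begin{proposition}\label{prop:local}
Assume $SM_L(K,a)$. There is $R\ge2$, depending only on $d,L,K,a$, such that for
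every regular $f$,
\[
\ent f\le2\sum_{i=1}^n\mu[\ent_{B_i}F_i].
\]
\end{proposition}

\begin{proposition}\label{prop:pack}
For every $R\ge2$, every choice of sites $x_i\in B_i$, every $A\subset V$ and every
regular $f$,
\[
\sum_{i:\,x_i\in A}\mu[\ent_{x_i}F_i]\le(2R)^d\,\mu[\ent_Af].
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $R$ from Proposition~\ref{prop:local} and $\kappa=\kappa(2RL)$ from
Lemma~\ref{lem:box}. Let $x_i$ maximize $\mu[\ent_xF_i]$ over $x\in B_i$. Then
$\ent f\le2\kappa\sum_i\mu[\ent_{x_i}F_i]$. Since
$\gamma(\alpha)\le\sum_{A\ni x_i}\alpha_A$ for every $i$,
Proposition~\ref{prop:pack} gives
\[
\gamma(\alpha)\ent f
\le2\kappa\sum_{A\subset V}\alpha_A\sum_{i:\,x_i\in A}\mu[\ent_{x_i}F_i]
\le2\kappa(2R)^d\sum_{A\subset V}\alpha_A\,\mu[\ent_Af].\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Define
\[
f_i=\mu_{\La_i}f,\qquad g_i=f_{i+1}/f_i,\qquad
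e_i=\mu[f\log g_i],\qquad t_i=\mu_{\La_i}|g_i-1|.
\]
The function $g_i$ is $\La_{i+1}$-free and $\mu_{\La_i}g_i=1$, while $t_i$ is
$\La_i$-free. Since $f_1=\mu f$ and $f_{n+1}=f$, we have the chain rule
$\ent f=\sum_ie_i$. Pinsker's inequality states that $(p|g-1|)^2\le2\,p[g\log g]$
for any probability density $g$ with respect to a probability measure $p$. With
$p=\mu_{\La_i}$ and \eqref{cond}, it gives
\begin{equation}\label{pinsker}
e_i=\mu[f_{i+1}\log g_i]=\mu\big[f_i\,\mu_{\La_i}[g_i\log g_i]\big]
\ge\tfrac12\,\mu[f_i\,t_i^2]=\tfrac12\,\mu[f\,t_i^2].
\end{equation}

\smallskip\noindent\emph{Step 1: localizing $e_i$.}
Set $\varphi_i=\mu_{B_i}g_i-1$. The function $g_i$ is $D_i$-free, so by
\eqref{markov} $\varphi_i$ is $(B_i\cup D_i)$-free. Using \eqref{cond} before and
after Lemma~\ref{lem:var}, we get
\begin{equation}\label{step1}
e_i=\mu[F_i\log g_i]\le\mu[\ent_{B_i}F_i]+\mu[F_i\varphi_i]
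=\mu[\ent_{B_i}F_i]+\mu[f\varphi_i].
\end{equation}
It remains to show that $\sum_i\mu[f\varphi_i]\le\frac12\ent f$ for large $R$.

\smallskip\noindent\emph{Step 2: expanding the error.}
Apply Lemma~\ref{lem:mix} to $g_i-1$, with
$(\Delta,\La,\La')=(Q_i,B_i,\La_i)$. Here $X\subset T_i$, so \eqref{geo} yields
\begin{equation}\label{phi}
|\varphi_i|\le\e\,t_i,\qquad\text{where }\e=\theta\big(R,L^d(2R+1)^d\big).
\end{equation}
Since $\mu_{\La_i}\varphi_i=0$, we can write
\[
\varphi_i=\sum_{j=i}^n\xi_{ij},\qquad
\xi_{ij}=\mu_{\La_{j+1}}\varphi_i-\mu_{\La_j}\varphi_i.
\]
We claim that
\begin{equation}\label{xi}
|\xi_{ij}|\le\e\,w(\rho_{ij})\,t_i,\qquad\text{where }
w(s)=\begin{cases}2,&s\le R+1,\\ \theta(s-R,L^d),&s\ge R+2.\end{cases}
\end{equation}
For $\rho_{ij}\le R+1$ this follows from \eqref{phi}, because $t_i$ is $\La_i$-free
and $\La_{j+1}\subset\La_j\subset\La_i$. For $\rho_{ij}\ge R+2$, apply
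Lemma~\ref{lem:mix} to $\varphi_i$, with
$(\Delta,\La,\La')=(T_i\cap\La_j,\La_{j+1},\La_j)$. This is allowed because
$\varphi_i$ is $(\La_i\setminus T_i)$-free, $X\subset Q_j$, and
$d(Q_j,T_i)\ge\max\{L,\rho_{ij}-R\}$ by \eqref{geo}. We obtain
$|\xi_{ij}|\le w(\rho_{ij})\,\mu_{\La_j}|\varphi_i|$, and \eqref{phi} again gives
\eqref{xi}.

\smallskip\noindent\emph{Step 3: absorbing the error.}
The function $\xi_{ij}$ is $\La_{j+1}$-free and $\mu_{\La_j}\xi_{ij}=0$. Therefore
\[
\mu[f\xi_{ij}]=\mu[(f_{j+1}-f_j)\,\xi_{ij}]=\mu[f_j(g_j-1)\,\xi_{ij}].
\]
As $f_j$, $t_i$ and $t_j$ are all $\La_j$-free, \eqref{xi} and \eqref{cond} give
\[
\mu[f\xi_{ij}]\le\e\,w(\rho_{ij})\,\mu\big[f_j\,t_i\,|g_j-1|\big]
=\e\,w(\rho_{ij})\,\mu[f\,t_it_j]\le\e\,w(\rho_{ij})\,(e_i+e_j),
\]
where the last bound uses $t_it_j\le\frac12(t_i^2+t_j^2)$ and \eqref{pinsker}.
Summing over $i\le j$, and recalling that the $e_i$ are nonnegative with sum
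$\ent f$, we find
\[
\sum_{i=1}^n\mu[f\varphi_i]\le2\e\,\bar w\,\ent f,\qquad\text{where }
\bar w=\sum_{y\in\bbZ^d}w(\|y\|_\infty).
\]
The numbers $\e$ and $\bar w$ depend only on $R,d,L,K,a$. As $R\to\infty$ we have
$\e=O(R^de^{-aR})$. We also have $\bar w=O(R^d)$, since
$\theta(s,L^d)\le(1+K)^{L^d}e^{-as}$. Thus $2\e\bar w\le\frac12$ for large $R$, and
summing \eqref{step1} over $i$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:pack}}
Let $h_i=F_i/\mu_{x_i}F_i$, so that $\mu_{x_i}h_i=1$. Since $F_i$ is $D_i$-free and
$x_i$ has no neighbor in $D_i$, the function $h_i$ is $D_i$-free by \eqref{markov}.
Consequently
\begin{equation}\label{hi}
\mu[\ent_{x_i}F_i]=\mu[F_i\log h_i]=\mu[f\log h_i].
\end{equation}
Divide the indices $i$ with $x_i\in A$ into $(2R)^d$ classes, according to the
coordinates of $y_i$ modulo $2R$. Let $J$ be one of the classes, and put
$h=\prod_{i\in J}h_i$.

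If $i<j$ both belong to $J$, then $\rho_{ij}\ge2R$. Hence $B_j\subset D_i$, and
$h_i$ does not depend on the spin at $x_j$. For $j=\max J$ it follows that
\[
\mu_Ah=\mu_A\mu_{x_j}h=\mu_A\Big[\prod_{i\in J\setminus\{j\}}h_i\Big].
\]
Removing the factors in this way one by one shows that $\mu_Ah=1$. By \eqref{hi}
and Lemma~\ref{lem:var},
\[
\sum_{i\in J}\mu[\ent_{x_i}F_i]=\mu[f\log h]\le\mu[\ent_Af].
\]
Summing over the classes proves the proposition.\qed

\end{document}
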